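\documentclass[a4paper,11pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ps}{\partial_s}
\newcommand{\ep}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]

\title{\bf Blow-up rate for semilinear heat equations without scaling invariance at the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the semilinear heat equation
$$\partial_t u-\Delta u=|u|^{\frac4{n-2}}u\ln^a(u^2+2),\qquad n\ge3,\quad a<0,$$
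in $\R^n$, or in a smooth bounded domain with Dirichlet conditions. For powers below the Sobolev exponent, blow-up is known to follow the associated ODE. The proofs break down at the Sobolev exponent, where the limiting equation has bubbles and where, for $a=0$, faster blow-up does occur. For $a<0$, we construct a Lyapunov functional in similarity variables whose weak dissipation brings it below the energy of one bubble. We deduce that every blow-up solution has the ODE rate, and the ODE profile at each blow-up point, with no assumption of sign, symmetry or convexity. In bounded domains, we also obtain an a priori bound for global solutions and the continuity of the blow-up time. The logarithm may be replaced by factors which tend to zero much more slowly.
\end{abstract}

\section{Introduction}

We study singularity formation for the semilinear heat equation
\begin{equation}\label{gen}
\left\{
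\begin{array}{ll}
\partial_t u=\Delta u+f(u), & (x,t)\in\Omega\times(0,T),\\[1mm]
u=0, & (x,t)\in\partial\Omega\times(0,T),\\[1mm]
u(\cdot,0)=u_0\in L^\infty(\Omega),
\end{array}
\right.
\end{equation}
where $u$ is real-valued, $n\ge3$, and $\Omega$ is either $\R^n$ or a smooth bounded domain of $\R^n$. The model nonlinearity is
\begin{equation}\label{model}
f(u)=|u|^{p-1}u\ln^a(u^2+2),\qquad p=\frac{n+2}{n-2},\qquad a<0.
\end{equation}
The letter $p$ always stands for the Sobolev exponent, and we set
$$k=\frac1{p-1}=\frac{n-2}4,\qquad \kappa=k^k .$$

Problem \eqref{gen} has a unique classical solution on a maximal interval $[0,T)$. The functions $u$, $\nabla u$, $\nabla^2u$, $\partial_tu$ and $\nabla\partial_tu$ are bounded on $\overline\Omega\times[t_1,t_2]$ whenever $0<t_1<t_2<T$. If $T<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$ (see \cite{QS}).

\medskip

Our purpose is to find the rate of this divergence. We show that it is always that of the ODE $v'=f(v)$ (Theorem \ref{t1} below). For the pure Sobolev power this statement is false, so a logarithmic weakening of the nonlinearity is enough to remove the fast singularities. The starting point is an idea of Hamza and Zaag \cite{HZ26} for the one-dimensional wave equation. When $a<0$, the term which the logarithm creates in the energy identity has a favourable sign where the solution is large. What remains of it can be absorbed by adding a small multiple of a second identity to the energy.

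\medskip

Assume that $T<\infty$, and let $v_T$ be the positive solution of
\begin{equation}\label{ode}
v_T'=f(v_T),\qquad v_T(T)=\infty .
\end{equation}
By comparison, $\|u(t)\|_{L^\infty}\ge v_T(t)$ for $t$ near $T$. Blow-up is of \emph{Type I} if $\|u(t)\|_{L^\infty}/v_T(t)$ stays bounded as $t\to T$, and of \emph{Type II} otherwise. We call $x_0\in\overline\Omega$ a \emph{blow-up point} if $u$ is unbounded in every neighbourhood of $(x_0,T)$.

\medskip

Consider first the pure power equation
\begin{equation}\label{NLH}
\partial_tu=\Delta u+|u|^{q-1}u .
\end{equation}
For $1<q<p$, blow-up is of Type I. Giga and Kohn \cite{GK87} proved this in convex domains, for nonnegative solutions or for a smaller range of $q$, by means of a weighted energy in similarity variables. Giga, Matsui and Sasayama \cite{GMS1,GMS2} removed the sign condition. Convexity was removed by Quittner \cite{Q21} for nonnegative solutions, and by Miura, Takahashi and Zhanpeisov \cite{MTZ} in general. In the same range, the profile at a blow-up point is constant \cite{GK85,GK89}. In bounded domains, global solutions obey an a priori bound and the blow-up time is continuous \cite{Q99,Q03}.

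The picture changes at $q=p$, because of the stationary solutions of finite energy, or bubbles. Sign-changing Type II solutions, predicted in \cite{FHV}, have been constructed for $n=3,4,5,6$ in \cite{dPMWZZ,Sc,dPMW,Ha}, respectively. Bounded domains carry unbounded global solutions \cite{CdPM}. Type II blow-up has been excluded under additional assumptions: for positive radial solutions \cite{MM04}, and, when $n\ge7$, near the ground state \cite{CMR} or for nonnegative solutions \cite{WW}.

\medskip

We now come back to nonlinearities without scaling invariance. Hamza and Zaag \cite{HZ22} obtained the Type I bound in $\R^n$ for $|u|^{q-1}u\ln^a(u^2+2)$, with $a\in\R$ and $1<q<p$. Souplet \cite{So} obtained it for positive solutions when $f$ is regularly varying with a subcritical index. Both works use the strict inequality $q<p$, through a regularity bootstrap or through a Liouville theorem, and neither tool is available for \eqref{model}. At the Sobolev index, Fujishima, Ichiya and Ioku \cite{FII} recently described the profile of nonnegative solutions, taking the Type I bound as a hypothesis. Stationary problems with nonlinearities like \eqref{model} are studied in \cite{CP,CPPS}. We know of no result on the blow-up rate of general solutions of \eqref{gen}--\eqref{model}, for any $a<0$ or any $n\ge3$.

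\medskip

We work with a class of nonlinearities containing \eqref{model}. Throughout, $f\in C^1(\R)$ is odd and positive on $(0,\infty)$, and $F(u)=\int_0^uf$. We assume that, as $u\to+\infty$,
\begin{equation}\label{H}
F(u)=o(u^{p+1})\qquad\text{and}\qquad \omega(u):=p+1-\frac{uf(u)}{F(u)}\sim\eta(u),
\end{equation}
where $\eta$ is a positive, continuous, nonincreasing function such that
\begin{equation}\label{Heta}
\eta(u)\to0\qquad\text{and}\qquad \eta(2u)\sim\eta(u).
\end{equation}
By l'H\^opital's rule, \eqref{model} satisfies these conditions, with $\eta(u)=|a|/\ln u$ for large $u$. So does $|u|^{p-1}u\ln^a(\ln(u^2+10))$ with $a<0$, for which $\eta(u)=|a|/(\ln u\,\ln\ln u)$. The same is true for further iterates of the logarithm.

The function $F(u)/u^2$ eventually increases to infinity. For $s\ge s_*$, with $s_*=s_*(f)$ large, we may therefore define an increasing function $\psi(s)$ by
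\begin{equation}\label{psi}
(p+1)F(\psi(s))=e^s\psi(s)^2 .
\end{equation}
We put
\begin{equation}\label{gamma}
\gamma(s)=\frac{\psi'(s)}{\psi(s)}=\frac1{p-1-\omega(\psi(s))},\qquad \ep(s)=\eta(\psi(s)),
\end{equation}
and
$$\psi_T(t)=\psi\big(\max\{s_*,-\ln(T-t)\}\big),$$
with $\psi_T=\psi(s_*)$ if $T=\infty$. Since $\int_v^\infty \mathrm{d}z/f(z)\sim kv^2/((p+1)F(v))$ and $\gamma\to k$, we have $v_T(t)\sim\kappa\psi_T(t)$ as $t\to T$. For \eqref{model},
$$\psi(s)\sim(2k)^{-ak}e^{ks}s^{-ak},\qquad \ep(s)\sim\frac{|a|}{ks}.$$

Given $x_0\in\overline\Omega$ and a finite $T_0\le T$, the similarity variables are
\begin{equation}\label{scaling}
y=\frac{x-x_0}{\sqrt{T_0-t}},\qquad s=-\ln(T_0-t),\qquad u(x,t)=\psi(s)\,w_{x_0,T_0}(y,s).
\end{equation}
The function $w=w_{x_0,T_0}$ vanishes on the boundary of $\Omega_s=e^{s/2}(\Omega-x_0)$, and we extend it by zero to $\R^n$. In $\Omega_s$, it solves
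\begin{equation}\label{A}
\ps w=\frac1\rho\dv(\rho\nabla w)-\gamma(s)w+g(w,s),\qquad \rho(y)=(4\pi)^{-\frac n2}e^{-\frac{|y|^2}4},
\end{equation}
where
\begin{equation}\label{defG}
G(w,s)=\frac{F(\psi(s)w)}{(p+1)F(\psi(s))},\qquad g=\partial_wG,\qquad P=(p+1)G-wg .
\end{equation}
The term $P$ measures the failure of scaling invariance. We study \eqref{A} in the space
$$H^1_\rho=\{h:\ \|h\|+\|\nabla h\|<\infty\},\qquad \|h\|^2=\int_{\R^n}|h|^2\rho\dy .$$

Our main result reads as follows.

\begin{thm}[Blow-up rate for equation \eqref{gen}]\label{t1}
Let $n\ge3$, assume \eqref{H}--\eqref{Heta}, and let $u$ be the maximal solution of \eqref{gen}.

\smallskip\noindent
{\rm(i)} If $T<\infty$, then blow-up is of Type I: there is a constant $K$ such that
\begin{equation}\label{main}
\|u(t)\|_{L^\infty}\le K\psi_T(t),\qquad 0\le t<T .
\end{equation}
In particular, for \eqref{model} and $t$ close to $T$,
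$$\|u(t)\|_{L^\infty}\le K'(T-t)^{-\frac{n-2}4}\,|\ln(T-t)|^{-\frac{a(n-2)}4}.$$
{\rm(ii)} If $\Omega$ is bounded and $\|u_0\|_{L^\infty}\le M$, then \eqref{main} holds with $K=K(n,f,\Omega,M)$, whether $T$ is finite or not. Thus global solutions are bounded in terms of $M$. Moreover, the map $u_0\mapsto T\in(0,\infty]$ is continuous on $L^\infty(\Omega)$.
\end{thm}

The same functional gives the profile.

\begin{thm}[Blow-up profile for equation \eqref{gen}]\label{t2}
Under the assumptions of Theorem \ref{t1}, let $T<\infty$ and let $x_0$ be a blow-up point. Then $x_0\notin\partial\Omega$ and, for one choice of sign,
$$\frac{u(x_0+y\sqrt{T-t},t)}{v_T(t)}\to\pm1\qquad\text{as }t\to T,$$
uniformly for $y$ in compact sets.
\end{thm}

\begin{nb}
The condition $a<0$ cannot be relaxed to $a\le0$. For $a=0$, part (i) fails when $3\le n\le6$ by \cite{dPMWZZ,Sc,dPMW,Ha}, and part (ii) fails when $n\ge5$ by \cite{CdPM}. We prove nothing about $a>0$. We also do not know whether the monotonicity and slow variation of $\eta$ are necessary.
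\end{nb}

\begin{nb}
In the variables \eqref{scaling}, a concentrated bubble is almost invisible to the dissipation of the Giga--Kohn energy. We show that it nevertheless loses energy at a rate of order $\ep(s)$. The first condition in \eqref{H} says exactly that $\int^\infty\ep=\infty$. Hence the energy ends up at most at the level of the constant solution, uniformly in $(x_0,T_0)$. That level is strictly below the energy of one bubble.
\end{nb}

\begin{nb}
Besides the idea from \cite{HZ26}, we use several known ones. The functionals $E$ and $J$ below, and their combination for pure powers, go back to Giga and Kohn \cite{GK85,GK87,GK89}. A dissipation of order $1/s$ produced by $a<0$ appears in Hamza's work \cite{H26} on the wave equation at the conformal exponent. Lemma \ref{lemrig} rests on the concentration argument of Lions \cite{Li}. The energies of a singular state and of the constant are compared in \cite{MM11}, and a blow-up criterion is applied with a shifted blow-up time in \cite{MZ00}. Boundary terms in non-convex domains are controlled in \cite{BS,MTZ}, by an argument different from the one below.
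\end{nb}

We end with some conventions. If $\Omega$ is bounded and $\|u_0\|_{L^\infty}\le M$, the local theory gives $t_*=t_*(f,M)\in(0,1)$ such that $T>2t_*$ and $|u|\le M+1$ for $t\le2t_*$. If $\Omega=\R^n$, we assume $T<\infty$ and take $t_*=T/4$. A \emph{vertex} is a pair $(x_0,T_0)$ with
$$x_0\in\overline\Omega,\qquad 2t_*\le T_0\le T,\qquad T_0<\infty .$$
Positive constants $c$ and $C$ depend only on $n$, $f$ and $\Omega$. Constants $K$ may also depend on $M$ if $\Omega$ is bounded, and on $u$ if $\Omega=\R^n$. The phrase ``for $s$ large'' and the symbols $o(1)$, $o(\ep)$ as $s\to\infty$ have the same dependence as $K$. In particular, \emph{they are uniform with respect to the vertex}. Integrals in $y$ are taken over $\R^n$, and $\mu=\frac{p+3}2\in(2,p+1)$.

\medskip

Section \ref{sec2} contains the construction of the Lyapunov functional and the bound on its limiting level. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec3}. The appendix collects the facts we need about the nonlinearity, and some standard estimates.

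\section{A Lyapunov functional for the solution of (\ref{A}) at the Sobolev exponent}\label{sec2}

In this section we state and prove Proposition \ref{lyap}. There are three steps.
\begin{itemize}
\item Energy estimates: we test \eqref{A} against $w$, $\ps w$ and $y\cdot\nabla w$, and we control the boundary term.
\item Lyapunov functional: we combine these identities. This is where the sign of $\omega$ and the monotonicity of $\eta$ enter.
\item Limiting level: we integrate the resulting inequality and deduce a bound for $w$ in $L^2_\rho$.
\end{itemize}
Set
$$\zeta(y)=\frac1{p+1}\Big(n-\frac{|y|^2}2\Big),\qquad\text{so that}\qquad \dv(\rho y)=(p+1)\zeta\rho,\quad \zeta(0)=2k .$$
We introduce the functionals
\begin{align}
E(s)&=\int\Big(\frac12|\nabla w|^2+\frac k2w^2-G(w,s)\Big)\rho\dy,\label{defE}\\
J(s)&=\frac12\int\zeta w^2\rho\dy=-\frac1{p+1}\int w\,(y\cdot\nabla w)\rho\dy .\label{defJ}
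\end{align}
If $\Omega=\R^n$, let $R=0$. If $\Omega$ is bounded, let
$$\HH(t)=\int_\Omega\big((\partial_tu)^2+|\nabla u|^2+u^2+F(u)\big)\dx,\qquad
R(s)=\int_s^\infty e^{-(n+2)\sigma}\HH(T_0-e^{-\sigma})\,\mathrm{d}\sigma .$$
Lemma \ref{lemglob} shows that, for $s$ large,
\begin{equation}\label{Rsmall}
0\le R(s)\le Ke^{-s}.
\end{equation}
The Lyapunov functional is
\begin{equation}\label{defL}
L(s)=E(s)+\theta J(s)+R(s),\qquad\theta=\frac1{4n}.
\end{equation}
Its dissipation, and its limiting value on the constants $\pm\kappa$, are
$$D(s)=\|\ps w\|^2+\big\||y|\nabla w\big\|^2,\qquad
E_*=\max_{z\in\R}\Big(\frac k2z^2-\frac{|z|^{p+1}}{p+1}\Big)=\frac{k\kappa^2}n=\frac{k^{n/2}}n .$$

\begin{prop}[A Lyapunov functional for \eqref{A}]\label{lyap}
There is $c_0=c_0(n)>0$ such that, for $s$ large and every vertex,
\begin{equation}\label{L1}
L'(s)\le-c_0\big(D(s)+\ep(s)\|\nabla w(s)\|^2\big)+o(\ep(s)).
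\end{equation}
Moreover,
\begin{equation}\label{L2}
L(s)\le E_*+o(1).
\end{equation}
\end{prop}

\begin{nb}
The remainder in \eqref{L1} need not be integrable. However, \eqref{gron} below shows that, for each $\delta>0$, the function $(L-E_*-\delta)_+$ is nonincreasing for $s$ large.
\end{nb}

\begin{nb}
The term $\ep\|\nabla w\|^2$ is the only one in \eqref{L1} which detects a bubble concentrated at $y=0$. It is absent when $a=0$.
\end{nb}

\subsection{Weighted energy estimates}

We use the notation
$$X=\big\||y|\nabla w\big\|,\qquad N=\|(1+|y|^2)w\|,\qquad Q=1+D+\|\nabla w\|^2 .$$
Let $\chi(y)$ be smooth, with $\chi$ and $\nabla\chi$ of polynomial growth. Multiplying \eqref{A} by $\chi w\rho$ gives the virial identity
\begin{equation}\label{vir}
\int\chi wg\rho\dy=\int\big(\chi w\ps w+\chi|\nabla w|^2+w\nabla w\cdot\nabla\chi+\gamma\chi w^2\big)\rho\dy .
\end{equation}

\begin{lem}\label{lemvir}
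For $s$ large,
\begin{align}
N^2+\int|y|^2G\rho\dy&\le C(1+D),\label{v1}\\
\int(1+|y|^2)(1+w^2+G)\rho\dy&\le CQ,\label{v2}\\
|J|+\int(1+|y|^2)|w\ps w|\rho\dy&\le C(\sqrt D+D).\label{v3}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lemf}, we have $wg\ge2G-1$, and $w^2\le\delta G+C_\delta$ for every $\delta>0$. Identity \eqref{vir} with $\chi=|y|^2$ gives
$$\int|y|^2G\rho\dy\le C(1+D+N^2).$$
The Hardy inequality \eqref{hardy1} gives
$$N^2\le CD+C\delta\int|y|^2G\rho\dy+C_\delta .$$
Taking $\delta$ small, we obtain \eqref{v1}. Next, \eqref{vir} with $\chi=1$ and \eqref{v1} give $\int G\rho\dy\le CQ$, hence \eqref{v2}. Finally, the left-hand side of \eqref{v3} is at most $N(X+\|\ps w\|)$.
\end{proof}

Let $\nu$ be the outer unit normal, and define
$$\BB(s)=\int_{\partial\Omega_s}|\nabla w|^2(y\cdot\nu)\rho\,\mathrm{d}S,$$
with $\BB=0$ if $\Omega=\R^n$.

\begin{lem}\label{lemid}
For $s$ large,
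\begin{align}
E'&=-\|\ps w\|^2-(\gamma-k)\int w\ps w\rho\dy+\gamma\int\big(P-\omega(\psi)G\big)\rho\dy-\frac14\BB,\label{dE}\\
J'&=-\int\ps w\,(y\cdot\nabla w)\rho\dy-\frac{X^2}{2n}-\int\zeta P\rho\dy+\gamma\,\omega(\psi)J+\frac12\BB .\label{dJ}
\end{align}
\end{lem}

\begin{proof}
The boundary $\partial\Omega_s$ moves with normal velocity $\frac12y\cdot\nu$, and $\ps w=-\frac12y\cdot\nabla w$ there. When we differentiate \eqref{defE}, the motion of the domain contributes $\frac14\BB$, and the integration by parts of $\nabla w\cdot\nabla\ps w$ contributes $-\frac12\BB$. By \eqref{defG}, the partial derivative of $G$ with respect to its second variable is $\gamma(\omega(\psi)G-P)$. Using \eqref{A}, we get \eqref{dE}.

Let $Y(y)$ be a $C^1$ vector field, with $Y$ and $\nabla Y$ of polynomial growth. We multiply \eqref{A} by $(Y\cdot\nabla w)\rho$ and integrate by parts. This gives
\begin{align}
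\frac12\int_{\partial\Omega_s}|\nabla w|^2(Y\cdot\nu)\rho\,\mathrm{d}S
={}&\int\Big(\ps w\,(Y\cdot\nabla w)+\sum_{i,j}\partial_iY_j\,\partial_iw\,\partial_jw\Big)\rho\dy\nonumber\\
&-\int\Big(\frac12|\nabla w|^2+\frac\gamma2w^2-G\Big)\dv(\rho Y)\dy .\label{rel}
\end{align}
For $Y=y$, it reads
\begin{align*}
\frac12\BB={}&\int\ps w\,(y\cdot\nabla w)\rho\dy+\|\nabla w\|^2-\frac{p+1}2\int\zeta|\nabla w|^2\rho\dy\\
&-(p+1)\gamma J+(p+1)\int\zeta G\rho\dy .
\end{align*}
On the other hand, \eqref{vir} with $\chi=\zeta$ and \eqref{defJ} give
\begin{equation}\label{zG}
(p+1)\int\zeta G\rho\dy=\int\zeta w\ps w\rho\dy+\int\zeta|\nabla w|^2\rho\dy+(2\gamma+1)J+\int\zeta P\rho\dy .
\end{equation}
The first term on the right is $J'$. We insert \eqref{zG} into the previous identity and use
$$1-\frac{p-1}2\,\zeta=\frac{|y|^2}{2n},\qquad (p-1)\gamma-1=\gamma\,\omega(\psi).$$
This yields \eqref{dJ}.
\end{proof}

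In a convex domain, $\BB\ge0$. In general, we have the following bound.

\begin{lem}\label{lembd}
For $s$ large, $-\BB\le Ce^{-s/4}Q-R'$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is bounded. The exterior ball condition gives $(x-x_0)\cdot\nu\ge-C|x-x_0|^2$ for $x\in\partial\Omega$ and $x_0\in\overline\Omega$. Thus $y\cdot\nu\ge-Ce^{-s/2}|y|^2$ on $\partial\Omega_s$. Fix $\mathbf n\in C^1_c(\R^n;\R^n)$ equal to $\nu$ on $\partial\Omega$, and apply \eqref{rel} with $Y=|y|^2\mathbf n(x_0+e^{-s/2}y)$. We obtain
$$-\BB\le Ce^{-s/2}\int(1+|y|)^3\big((\ps w)^2+|\nabla w|^2+w^2+G\big)\rho\dy .$$
By \eqref{v2}, the region $|y|\le e^{s/12}$ contributes at most $Ce^{-s/4}Q$. In the rest of $\Omega_s$, we have $|y|\le Ce^{s/2}$ and $\rho\le\exp(-\frac14e^{s/6})$. Returning to the variables $(x,t)$, we bound the contribution of this region by
$$Ce^{Cs}\exp\big(-\tfrac14e^{s/6}\big)\HH(T_0-e^{-s}).$$
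For $s$ large, this is at most $e^{-(n+2)s}\HH(T_0-e^{-s})=-R'(s)$.
\end{proof}

\subsection{The differential inequality for $L$}

\begin{proof}[Proof of \eqref{L1}]
By Lemma \ref{lemid},
\begin{equation}\label{sum}
L'=-\|\ps w\|^2-\theta\int\ps w\,(y\cdot\nabla w)\rho\dy-\frac\theta{2n}X^2+\Sigma_1+\Sigma_2+\Sigma_3,
\end{equation}
where
\begin{align*}
\Sigma_1&=\int\big((\gamma-\theta\zeta)P-\gamma\,\omega(\psi)G\big)\rho\dy,\\
\Sigma_2&=-(\gamma-k)\int w\ps w\rho\dy+\theta\gamma\,\omega(\psi)J,\\
\Sigma_3&=R'-\Big(\frac14-\frac\theta2\Big)\BB .
\end{align*}
The second term in \eqref{sum} is at most $\frac12\|\ps w\|^2+\frac{\theta^2}2X^2$. Since $\theta=\frac1{4n}$, the first three terms add up to at most $-\frac\theta{4n}D$.

We have $\omega(\psi)\sim\ep$ and $\gamma-k=O(\ep)$, so \eqref{v3} gives
$$|\Sigma_2|\le C\ep(\sqrt D+D).$$
Since $R'\le0$ and $0<\frac14-\frac\theta2<1$, Lemma \ref{lembd} and \eqref{f1} give
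$$\Sigma_3\le Ce^{-s/4}Q=o(\ep)Q .$$

It remains to treat $\Sigma_1$. Its weight satisfies $\gamma-\theta\zeta\ge k(1-2\theta)>0$. We may therefore use the one-sided bound $P\le\ep G+o(\ep)(1+G)$ from \eqref{f4}. The two terms containing $\gamma\ep G$ cancel, and \eqref{v2} yields
$$\Sigma_1\le-\theta\ep\int\zeta G\rho\dy+o(\ep)Q .$$
We compute the last integral with \eqref{zG}. We have
$$\int\zeta|\nabla w|^2\rho\dy=2k\|\nabla w\|^2-\frac{X^2}{2(p+1)},$$
and $|P|\le o(1)(1+G)$ by \eqref{f4}. Hence, by Lemma \ref{lemvir},
$$(p+1)\int\zeta G\rho\dy\ge2k\|\nabla w\|^2-C(\sqrt D+D)-o(1)Q .$$
Collecting these estimates, we find
$$L'\le-\frac\theta{4n}D-\frac{2k\theta}{p+1}\,\ep\|\nabla w\|^2+C\ep(\sqrt D+D)+o(\ep)\big(1+D+\|\nabla w\|^2\big).$$
Since $\ep\sqrt D\le\ep^{1/2}D+\ep^{3/2}$ and $\ep\to0$, inequality \eqref{L1} follows.
\end{proof}

\subsection{The limiting level of $L$}

\begin{proof}[Proof of \eqref{L2}]
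Fix $s_0$ large, so that \eqref{L1} holds for $s\ge s_0$ and $e^{-s_0}\le t_*$. We first check that, for every vertex,
\begin{equation}\label{init}
L(s')\le K\qquad\text{for some }s'\in[s_0,s_0+1].
\end{equation}
Note that $L\le C(\|\nabla w\|^2+\|w\|^2)+R$. If $\Omega=\R^n$, take $s'=s_0$. The corresponding time lies in $[T/4,T-e^{-s_0}]$, where $u$ and $\nabla u$ are bounded. If $\Omega$ is bounded, Lemma \ref{lemglob} provides $s'\in[s_0,s_0+1]$ with $\HH(T_0-e^{-s'})\le K$. This proves \eqref{init}.

By \eqref{f2} and \eqref{f3}, we have $\frac k2w^2-G(w,s)\le E_*+o(1)$ for all $w\in\R$. Together with \eqref{v3} and \eqref{Rsmall}, this gives
$$L-E_*\le\frac12\|\nabla w\|^2+C(\sqrt D+D)+o(1).$$
We insert this in \eqref{L1}. For $s$ large, $C\ep(\sqrt D+D)\le c_0D+O(\ep^2)$, so that
\begin{equation}\label{gron}
L'\le-2c_0\,\ep\,(L-E_*)+o(\ep).
\end{equation}
Given $\delta>0$, choose $s_\delta\ge s_0+1$ such that the remainder in \eqref{gron} is at most $2c_0\delta\ep$ for $s\ge s_\delta$. By \eqref{init} and \eqref{L1}, $L(s_\delta)\le K_\delta$ for every vertex. Therefore
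$$L(s)-E_*-\delta\le K_\delta\exp\Big(-2c_0\int_{s_\delta}^s\ep(\sigma)\,\mathrm{d}\sigma\Big),\qquad s\ge s_\delta .$$
The integral diverges by \eqref{f1}. This proves \eqref{L2}, and Proposition \ref{lyap} with it.
\end{proof}

Since $w$ exists for all large $s$, the bound on $L$ implies a bound on $w$.

\begin{cor}\label{corL2}
There is a constant $C_*$ such that $\|w(s)\|\le C_*$ for $s$ large and every vertex.
\end{cor}

\begin{proof}
From \eqref{vir} with $\chi=1$, and since $\frac\mu2-1=\frac1{n-2}$,
$$\frac12\frac{\mathrm d}{\mathrm ds}\|w\|^2=-\mu E+\frac{\|\nabla w\|^2}{n-2}+\Big(\frac{\mu k}2-\gamma\Big)\|w\|^2+\int(wg-\mu G)\rho\dy .$$
For $s$ large, \eqref{L2} gives $E\le E_*+1-\theta J$. By \eqref{hardy2},
$$-\mu\theta J\le\frac{\mu\theta}{4(p+1)}\big\||y|w\big\|^2\le\frac1n\|\nabla w\|^2+C\|w\|^2 .$$
Lemma \ref{lemf} gives $wg-\mu G\ge c|w|^\mu-C$. By Jensen's inequality, we conclude that
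$$\frac12\frac{\mathrm d}{\mathrm ds}\|w\|^2\ge c\|w\|^\mu-C(1+\|w\|^2).$$
As $\mu>2$, there is $C_*$ such that $\|w\|$ becomes infinite in finite time if it ever exceeds $C_*$. This is impossible, because $w$ is bounded on compact intervals of $s$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec3}

We proceed in three steps.
\begin{enumerate}
\item In Subsection \ref{sec31}, we show that $w$ is close to a constant whenever $D$ is small. The bound \eqref{L2} excludes bubbles.
\item In Subsection \ref{sec32}, we show that a Type II concentration would contradict Corollary \ref{corL2}. This proves Theorem \ref{t1}.
\item In Subsection \ref{sec33}, we identify the limit of $w$ and prove Theorem \ref{t2}.
\end{enumerate}
Below, $(u_j)$ is a sequence of solutions with $\|u_j(0)\|_{L^\infty}\le M$ if $\Omega$ is bounded, and $u_j=u$ if $\Omega=\R^n$. The results of Section \ref{sec2} are uniform in $j$.

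\subsection{The solution of (\ref{A}) at times of small dissipation}\label{sec31}

\begin{lem}\label{lemrig}
For each $j$, choose a vertex for $u_j$, and let $w_j$, $D_j$, $L_j$ be the values of $w$, $D$, $L$ at a time $\sigma_j\to\infty$. Assume that $D_j\to0$. Then, along a subsequence, there is $\ell\in\R$ such that
$$w_j\to\ell\quad\text{in }H^1_\rho,\qquad L_j\to\frac kn\ell^2 .$$
\end{lem}

\begin{proof}
By Lemma \ref{lemvir}, $N$ is bounded along the sequence, while $J$ and $\int w\ps w\rho\dy$ tend to zero. Identity \eqref{vir} with $\chi=1$ gives
\begin{equation}\label{neh}
\int w_jg\rho\dy=\|\nabla w_j\|^2+k\|w_j\|^2+o(1).
\end{equation}
We have $(p+1)G=wg+P$, $|P|\le o(1)(1+G)$ and $\frac12-\frac1{p+1}=\frac1n$. Using \eqref{v2}, we infer that
\begin{equation}\label{Lj}
L_j=\frac1n\big(\|\nabla w_j\|^2+k\|w_j\|^2\big)+o(1)\big(1+\|\nabla w_j\|^2\big).
\end{equation}
By \eqref{L2}, along a subsequence,
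\begin{equation}\label{Abound}
\|\nabla w_j\|^2\to A\le nE_*=k^{n/2}.
\end{equation}
Rellich's theorem and the bound on $N$ give a further subsequence converging in $L^2_\rho$. Since $\||y|\nabla w_j\|\to0$, the limit is a constant $\ell$, the convergence holds in $H^1_{loc}(\R^n\setminus\{0\})$, and
$$|\nabla w_j|^2\dy\rightharpoonup\frac A{\rho(0)}\,\delta_0$$
locally as measures. In view of \eqref{Lj}, it only remains to show that $A=0$.

Let $0<r<1$. Take $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$, $\chi=1$ on $B_{r/2}$ and $|\nabla\chi|\le C/r$. By Lemma \ref{lemf}, $wg\le|w|^{p+1}+2$. On $B_r\setminus B_{r/2}$, we have $w_j\to\ell$ in $H^1$, hence in $L^{p+1}$. Identity \eqref{vir} with $\chi^2$ in place of $\chi$ therefore gives
$$A\le\limsup_{j\to\infty}\int\chi^2w_jg\rho\dy\le\rho(0)\limsup_{j\to\infty}\int|\chi w_j|^{p+1}\dy+C(1+|\ell|^{p+1})r^n .$$
We also have
$$\int|\nabla(\chi w_j)|^2\dy\to\frac A{\rho(0)}+\ell^2\int|\nabla\chi|^2\dy=\frac A{\rho(0)}+O(r^{n-2}).$$
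We apply the Sobolev inequality \eqref{sob} to $\chi w_j$ and let $r\to0$. This yields
$$\frac A{\rho(0)}\le\Big(\frac A{S\rho(0)}\Big)^{\frac n{n-2}} .$$
If $A>0$, it follows that $A\ge\rho(0)S^{n/2}=(S/4\pi)^{n/2}$. But $S/4\pi>k$ by Lemma \ref{lemS}, which contradicts \eqref{Abound}. Hence $A=0$.
\end{proof}

\subsection{Uniform bound in $L^\infty$ for the solution of (\ref{gen})}\label{sec32}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that \eqref{main} fails for every $K$, in case (i) or in case (ii). Then there are solutions $u_j$ as above, with maximal times $T_j\le\infty$, and times $t_j<T_j$, such that
$$M_j:=\sup_{0\le t\le t_j}\|u_j(t)\|_{L^\infty}\qquad\text{satisfies}\qquad\frac{M_j}{\psi_{T_j}(t_j)}\to\infty .$$
Write $M_j=\psi(\bar s_j)$. Since $\gamma$ is bounded,
\begin{equation}\label{typeII}
\bar s_j\to\infty,\qquad (T_j-t_j)e^{\bar s_j}\to\infty .
\end{equation}
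Choose $x_j\in\Omega$ and $t_j'\le t_j$ with $|u_j(x_j,t_j')|\ge M_j/2$. For $j$ large, $t_j'\ge2t_*$.

\medskip\noindent
{\bf Step 1: A positive lower bound for $L$.}
For a small $\delta\in(0,1)$, set
$$T_{0,j}=t_j'+\delta e^{-\bar s_j},\qquad s_j=\bar s_j-\ln\delta .$$
By \eqref{typeII}, $(x_j,T_{0,j})$ is a vertex for $u_j$ when $j$ is large. We use this vertex until further notice. The time $s=s_j$ corresponds to $t=t_j'$, and
$$m_j:=\frac{\psi(\bar s_j)}{\psi(s_j)}\to\delta^k .$$
By the choice of $(x_j,t_j')$ and Lemma \ref{lemgrad}, at time $s_j$ we have
$$|w|\le m_j,\qquad |w(0)|\ge\frac{m_j}2,\qquad|\nabla w|\le Cm_j\sqrt\delta .$$
It follows that
$$\frac k2\|w\|^2\ge m_j^2\Big(\frac k8-C\sqrt\delta\Big),\qquad |J|\le Cm_j^2\sqrt\delta,$$
and that
$$\int G\rho\dy\le G(m_j,s_j)\to\frac{\delta^{2k+1}}{p+1}.$$
Fixing $\delta$ small enough, we obtain
\begin{equation}\label{low}
\liminf_{j\to\infty}L(s_j)\ge c_*:=\delta^{2k}\Big(\frac k8-C\sqrt\delta\Big)>0 .
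\end{equation}

\medskip\noindent
{\bf Step 2: A nonzero constant state at an earlier time.}
By \eqref{typeII}, we can choose $l_j\to\infty$ so slowly that
\begin{equation}\label{lj}
l_j\le\frac{s_j}2,\qquad l_j\,\ep\Big(\frac{s_j}2\Big)\to0,\qquad (T_j-T_{0,j})e^{s_j-l_j}\to\infty .
\end{equation}
Since $\ep$ is nonincreasing, \eqref{L1} gives $L'\le-c_0D+\ep(s_j/2)$ on $I_j=[s_j-l_j,s_j]$ for $j$ large. With \eqref{low} and \eqref{L2}, we deduce that
$$\inf_{I_j}L\ge c_*-o(1),\qquad c_0\int_{I_j}D\,\mathrm{d}s\le E_*+o(1).$$
So there is $\sigma_j\in I_j$ with $D(\sigma_j)\to0$. By Lemma \ref{lemrig}, along a subsequence, $w_j:=w(\sigma_j)$ converges in $H^1_\rho$ to a constant $\ell$ with $k\ell^2/n\ge c_*$. In particular, $\ell\ne0$.

\medskip\noindent
{\bf Step 3: Change of vertex.}
Let $\lambda>1$ be arbitrary, and set $T_{1,j}=T_{0,j}+(\lambda-1)e^{-\sigma_j}$. By the last condition in \eqref{lj}, $T_{1,j}<T_j$ for $j$ large, so $(x_j,T_{1,j})$ is a vertex for $u_j$. From \eqref{scaling},
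$$w_{x_j,T_{1,j}}(y,\sigma_j-\ln\lambda)=\frac{\psi(\sigma_j)}{\psi(\sigma_j-\ln\lambda)}\,w_j(\sqrt\lambda\,y)\to\lambda^k\ell\qquad\text{in }L^2_{loc}(\R^n).$$
Corollary \ref{corL2} and Fatou's lemma give $\lambda^k|\ell|\le C_*$. This is false for $\lambda$ large, and \eqref{main} is proved.

\medskip
It remains to prove the continuity of $T$ when $\Omega$ is bounded. Let $u_j(0)\to u_0$ in $L^\infty$. By continuous dependence, $\liminf T_j\ge T$, and $u_j(t)\to u(t)$ in $L^\infty$ for each $t<T$. Suppose that $T<\infty$ and that $T_j\ge T+\delta$ along a subsequence, for some $\delta>0$. By \eqref{main}, the $u_j$ are uniformly bounded on $[0,T)$. Then $u$ is bounded on $[0,T)$, a contradiction.
\end{proof}

\subsection{Convergence to the ODE profile}\label{sec33}

We now fix a solution with $T<\infty$ and use only the vertices $(x,T)$, $x\in\overline\Omega$. We write $w_x$, $L_x$ and $D_x$ for the corresponding quantities. By Theorem \ref{t1} and Lemma \ref{lemgrad},
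\begin{equation}\label{lip}
|w_x|+|\nabla w_x|+|L_x|\le K\qquad\text{for $s$ large}.
\end{equation}

\begin{lem}\label{lemconv}
For every $x_0\in\overline\Omega$, there is $\ell\in\{0,\pm\kappa\}$ such that $w_{x_0}(s)\to\ell$ locally uniformly. If $\ell=0$, then $w_x(0,s)\to0$ uniformly for $x\in\overline\Omega$ in a neighbourhood of $x_0$.
\end{lem}

\begin{proof}
Under \eqref{lip}, we may pass to the limit in \eqref{neh}. So the constant in Lemma \ref{lemrig} satisfies $|\ell|^{p+1}=k\ell^2$. That is, $\ell\in\{0,\pm\kappa\}$ and $k\ell^2/n\in\{0,E_*\}$. Arguing by contradiction and using \eqref{L1}, we find for each $\delta>0$ numbers $s_\delta$ and $d_\delta>0$ such that, for all $x\in\overline\Omega$ and $s\ge s_\delta$,
\begin{equation}\label{gap}
\operatorname{dist}\big(L_x(s),\{0,E_*\}\big)\ge\delta\quad\Longrightarrow\quad L_x'(s)\le-d_\delta .
\end{equation}
Since $L_{x_0}$ is bounded, \eqref{gap} forces it to converge to some $E_\infty\in\{0,E_*\}$. By \eqref{L1}, $\int_{s-1}^sD_{x_0}\to0$. We can thus choose $\sigma(s)\in[s-1,s]$ with $D_{x_0}(\sigma(s))\to0$, and we have $\|w_{x_0}(s)-w_{x_0}(\sigma(s))\|\to0$. By Lemma \ref{lemrig}, the $L^2_\rho$ distance from $w_{x_0}(s)$ to the finite set $\{\ell\in\R: k\ell^2/n=E_\infty\}$ tends to zero. By continuity in $s$, $w_{x_0}(s)$ converges to one element $\ell$ of this set. The convergence is locally uniform by \eqref{lip}.

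Suppose that $\ell=0$. Choose $s_1\ge s_{E_*/2}$ with $L_{x_0}(s_1)<E_*/2$. By continuity, $L_x(s_1)<E_*/2$ for $x$ in a neighbourhood $V$ of $x_0$ in $\overline\Omega$. By \eqref{gap}, $L_x(s)\le E_*/2$ for all $x\in V$ and $s\ge s_1$. Using \eqref{gap} again with small $\delta$, together with \eqref{lip}, we see that $L_x(s)\to0$ uniformly on $V$. The argument of the first paragraph, applied to arbitrary sequences $x_j\in V$ and $s_j\to\infty$, then gives $w_{x_j}(0,s_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\ell$ be given by Lemma \ref{lemconv}. If $\ell=\pm\kappa$, then $x_0\notin\partial\Omega$, since otherwise $w_{x_0}(0,s)=0$. The stated limit then follows from $v_T\sim\kappa\psi_T$. It remains to show that, if $\ell=0$, then $x_0$ is not a blow-up point. We follow the method of \cite{GK89}.

Extend $u$ by zero outside $\Omega$. By Lemma \ref{lemconv}, $|u|=o(\psi_T(t))$ uniformly in some ball $B_r(x_0)$. By \eqref{f5}, there is $t_1<T$ such that
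$$|f(u)|\le\frac k{2(T-t)}\,|u|\qquad\text{in }B_r(x_0)\times[t_1,T).$$
By Kato's inequality, $(T-t)^{k/2}|u|$ is a subsolution of the heat equation in this cylinder. It is at most $K(T-t)^{-n}$ by \eqref{main}. Lemma \ref{lemloc} gives $|u|\le K(T-t)^{-k/2}$ in $B_{r/2}(x_0)$. In this smaller ball,
$$|f(u)|\le C(1+|u|^{p-1})|u|\le K(T-t)^{-1/2}|u| .$$
Hence $e^{2K\sqrt{T-t}}|u|$ is a subsolution there. A second application of Lemma \ref{lemloc} shows that $u$ is bounded in $B_{r/4}(x_0)\times[t_1,T)$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

By \eqref{H} and \eqref{Heta}, we may fix $u_*\ge1$ such that, for $u\ge u_*$,
$$0<\omega(u)\le\min\{2\eta(u),\,p+1-\mu\},\qquad\eta(u)\le2\eta(2u).$$
We take $s_*$ so large that $\psi(s_*)\ge u_*$. Then $k\le\gamma\le2k$. For $u_*\le u_1\le u_2$, we have
\begin{equation}\label{potter}
\Big(\frac{u_2}{u_1}\Big)^\mu\le\frac{F(u_2)}{F(u_1)}\le\Big(\frac{u_2}{u_1}\Big)^{p+1},\qquad \eta(u_1)\le2\,\frac{u_2}{u_1}\,\eta(u_2).
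\end{equation}

\begin{lem}\label{lemf}
We have
\begin{equation}\label{f1}
\int_{s_*}^\infty\ep(s)\,\mathrm{d}s=\infty,\qquad e^{-s/4}=o(\ep(s)),
\end{equation}
and
\begin{equation}\label{f2}
G(w,s)\to\frac{|w|^{p+1}}{p+1}\qquad\text{locally uniformly in $w$, as }s\to\infty .
\end{equation}
Moreover, $0\le(p+1)G\le1$ for $|w|\le1$, and
\begin{equation}\label{f3}
|w|^\mu\le(p+1)G\le|w|^{p+1}\qquad\text{for }|w|\ge1 .
\end{equation}
Uniformly in $w\in\R$,
\begin{equation}\label{f4}
-o(\ep)\le P\le\ep G+o(\ep)(1+G).
\end{equation}
Finally, for $u=\psi(s)w$,
\begin{equation}\label{f5}
|f(u)|\le\big(C+e^s\max\{|w|^{\mu-2},|w|^{p-1}\}\big)|u| .
\end{equation}
\end{lem}

\begin{proof}
The function $\ln(F(\psi)/\psi^{p+1})$ tends to $-\infty$ by \eqref{H}, and its derivative is $-\gamma\,\omega(\psi)\sim-k\ep$. This gives the first part of \eqref{f1}. By \eqref{Heta}, for every $\delta>0$ we have $\eta(u)\ge u^{-\delta}$ for large $u$. Since $\psi(s)\le Ce^{2ks}$, the second part follows.

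For $w\ne0$,
$$(p+1)G=|w|^{p+1}\exp\Big(-\int_\psi^{\psi|w|}\frac{\omega(z)}z\,\mathrm{d}z\Big).$$
This gives \eqref{f2} on compact subsets of $\R\setminus\{0\}$. The convergence near $w=0$ and the bound for $|w|\le1$ follow because $G$ increases with $|w|$. Estimate \eqref{f3} follows from \eqref{potter}, which also gives
\begin{equation}\label{small}
(p+1)G\le|w|^\mu\qquad\text{for }u_*/\psi\le|w|\le1 .
\end{equation}

We turn to \eqref{f4}. If $\psi|w|\le u_*$, then $|P|\le C/F(\psi)\le Ce^{-s}=o(\ep)$. If $\psi|w|\ge u_*$, then $P=\omega(\psi|w|)G\ge0$. In this case, fix $\delta\in(0,1)$.
\begin{itemize}
\item If $|w|\ge\delta$, the monotonicity of $\eta$ and \eqref{Heta} give
$$\omega(\psi|w|)\le(1+o(1))\,\eta(\delta\psi)=(1+o(1))\,\ep .$$
\item If $|w|\le\delta$, then \eqref{potter} and \eqref{small} give $P\le4\ep|w|^{\mu-1}\le4\delta\ep$.
\end{itemize}
Since $\delta$ is arbitrary, \eqref{f4} follows.

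Finally, $|f(u)|\le C|u|$ for $|u|\le u_*$. For $|u|\ge u_*$, we have
$$\frac{f(u)}u\le\frac{(p+1)F(u)}{u^2}=\frac{e^s(p+1)G}{w^2}.$$
Together with \eqref{f3} and \eqref{small}, this proves \eqref{f5}.
\end{proof}

\begin{lem}\label{lemglob}
If $\Omega$ is bounded, then for every vertex,
$$\int_{T_0-t_*}^{T_0}(T_0-t)^n\HH(t)\,\mathrm{d}t\le K .$$
\end{lem}

\begin{proof}
Let $\mathcal E(t)=\int_\Omega(\frac12|\nabla u|^2-F(u))\dx$ and $t_1=T_0-t_*\ge t_*$. Then $\mathcal E'=-\int_\Omega(\partial_tu)^2\dx$, so that $\mathcal E(t_1)\le\mathcal E(t_*)\le K$. Since $uf(u)/F(u)\to p+1>\mu$, multiplying \eqref{gen} by $u$ gives
\begin{equation}\label{gv}
\mathcal E+\frac1\mu\int_\Omega u\,\partial_tu\dx\ge c\int_\Omega\big(|\nabla u|^2+F(u)+|u|^\mu\big)\dx-C .
\end{equation}
For $T_1\in(t_1,T_0)$, let $h(t)=(T_1-t)^n$. Integrating $(h\mathcal E)'$, we get
$$\int_{t_1}^{T_1}\Big(h\int_\Omega(\partial_tu)^2\dx+|h'|\,\mathcal E\Big)\mathrm{d}t=h(t_1)\mathcal E(t_1)\le K .$$
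We bound $\mathcal E$ from below by \eqref{gv}. Since $\frac\mu{\mu-2}=n-1$, Young's inequality gives
$$\frac{|h'|}\mu|u\,\partial_tu|\le\frac h2(\partial_tu)^2+\frac{C|h'|u^2}{T_1-t}\le\frac h2(\partial_tu)^2+\frac c2|h'||u|^\mu+C .$$
As $h\le|h'|\le n$ and $u^2\le1+|u|^\mu$, we obtain $\int_{t_1}^{T_1}h\HH\,\mathrm{d}t\le K$. We conclude by letting $T_1\to T_0$.
\end{proof}

\begin{lem}\label{lemgrad}
Let $s$ be large, $e^{-s}<t<T$, and $A\ge1$. If $|u|\le A\psi(s)$ on $\Omega\times[t-e^{-s},t]$, then $\|\nabla u(t)\|_{L^\infty}\le CA^pe^{s/2}\psi(s)$.
\end{lem}

\begin{proof}
By \eqref{f5}, $|f(u)|\le CA^pe^s\psi(s)$ on this set. We apply Duhamel's formula on $[t-e^{-s},t]$ and the standard bound $\|\nabla e^{\tau\Delta}\|_{L^\infty\to L^\infty}\le C\tau^{-1/2}$, $0<\tau\le1$, for the Dirichlet heat semigroup.
\end{proof}

\begin{lem}\label{lemloc}
Let $h\ge0$ be a continuous subsolution of the heat equation, in the sense of distributions, in $B_r(x_0)\times[t_1,T)$. If $h\le K(T-t)^{-n}$, then $h$ is bounded in $B_{r/2}(x_0)\times[t_1,T)$.
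\end{lem}

\begin{proof}
Take a nonnegative $\chi\in C_c^\infty(B_r(x_0))$ equal to $1$ on $B_{3r/4}(x_0)$. Then
$$(\partial_t-\Delta)(\chi h)\le h\Delta\chi-2\dv(h\nabla\chi).$$
We apply Duhamel's formula in $\R^n$ at a point of $B_{r/2}(x_0)$. The source is supported at distance at least $r/4$ from this point. At such distances, the heat kernel at time $t-t'$ and its gradient are $O((t-t')^n)$. Since $h(t')\le K(t-t')^{-n}$ for $t'<t$, the integrand is bounded.
\end{proof}

\begin{lem}[Hardy-type inequalities]
For every bounded Lipschitz function $h$ on $\R^n$,
\begin{align}
\|(1+|y|^2)h\|^2&\le C\big\||y|\nabla h\big\|^2+C\big\||y|h\big\|^2,\label{hardy1}\\
\big\||y|h\big\|^2&\le16\|\nabla h\|^2+4n\|h\|^2 .\label{hardy2}
\end{align}
\end{lem}

\begin{proof}
We use the identity $\int h^2\dv(\rho Y)\dy=-2\int h\,(Y\cdot\nabla h)\rho\dy$. For $Y=(1-|y|^2)y$,
$$\frac{\dv(\rho Y)}\rho=n-\Big(n+\frac52\Big)|y|^2+\frac{|y|^4}2\ge\frac12(1+|y|^2)^2-\Big(n+\frac72\Big)|y|^2,$$
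and \eqref{hardy1} follows from the Cauchy--Schwarz inequality. For $Y=y$, we get
$$\big\||y|h\big\|^2\le2n\|h\|^2+4\big\||y|h\big\|\,\|\nabla h\|,$$
which gives \eqref{hardy2}.
\end{proof}

Lastly, we recall the sharp Sobolev inequality \cite{Ta}: for $h\in H^1(\R^n)$,
\begin{equation}\label{sob}
S\,\|h\|_{L^{p+1}(\R^n)}^2\le\|\nabla h\|_{L^2(\R^n)}^2,\qquad S=\pi n(n-2)\Big(\frac{\Gamma(n/2)}{\Gamma(n)}\Big)^{2/n}.
\end{equation}

\begin{lem}\label{lemS}
For every $n\ge3$, we have $S>\pi(n-2)=4\pi k$.
\end{lem}

\begin{proof}
For $x>0$, $\Gamma'(x)/\Gamma(x)<\ln x$. Integrating over $[n/2,n]$ gives $\Gamma(n)/\Gamma(n/2)<n^{n/2}$, which is the claim.
\end{proof}

\end{document}
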